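\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ee}{{\rm e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\title{The Completeness of the B\"acklund Addition Formulas\\ for the mKdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the algebraic addition structure of the mKdV equation. Suppose that $n$ solutions satisfy a polynomial relation containing at most $r$ derivatives. We prove that the relation comes from B\"acklund transformations whenever each solution has transcendence degree above $(n-1)(r+n-2)$ and together they have transcendence degree above $n(r+n-1)$. No genericity is assumed, so the result applies to multi-soliton, finite-gap and Painlev\'e type solutions. Multi-solitons show that both thresholds are optimal up to terms independent of $r$. We also count exactly the independent quantities in any finite family of B\"acklund transforms of a differentially transcendental solution.
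\end{abstract}

\section{Introduction}

Since the KdV equation was solved by inverse scattering~\cite{GGKM}, exact solutions of soliton equations have been produced in many ways, including the B\"acklund transformation~\cite{WE,Wadati}, Hirota's bilinear method~\cite{Hirota}, Crum's Wronskians~\cite{Crum,GSS}, and the Schwarzian form~\cite{Weiss}. The B\"acklund transformation has a special place among them, because Bianchi's permutability theorem~\cite{Bianchi} turns it into an addition formula.

Hayashi, Shigemoto and Tsukioka~\cite{HST} built the symmetric three-soliton solution of the mKdV equation from one-soliton solutions by passing through the KdV equation. They asked which solutions can be added algebraically, and which addition structure of the M\"obius group lies behind the construction.

The existence side of these questions is classical: one can add any number of solitons to any seed~\cite{Crum,GSS,ABS}, and the transformations are described by a loop group action~\cite{TU}. Less is known in the opposite direction. First order B\"acklund transformations and their addition formulas have been computed for a list of KdV type equations~\cite{Kol}. The coverings of the KdV equation are governed by central extensions of $\mathfrak{sl}_2\otimes\C[\la]$, which gives necessary conditions for a B\"acklund transformation between two equations~\cite{Igonin,IM}. These works concern the general solution, and do not restrict the relations among particular solutions such as multi-solitons. Algebraic independence of solutions is known for generic Painlev\'e equations~\cite{NP}, but we know of no such theorem for the mKdV equation.

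In this paper we answer the following questions. Is there an addition formula, with any number of solutions and derivatives, which does not come from the B\"acklund transformation? How many independent quantities does a family of B\"acklund transforms contain? Theorem~\ref{T1} shows that no other formula exists, even for particular solutions, once their transcendence degrees pass explicit and asymptotically sharp thresholds. Theorem~\ref{T2} gives the count.

\section{Various types of transformations and algebraic relations of solutions}

\subsection{mKdV equation and its three transformations}

We write $\pa=\pa_x$ and consider
\begin{equation}
v_t=v_{xxx}-6v^2v_x,\qquad v=w_x,\quad w_t=w_{xxx}-2w_x^3 .
\end{equation}
All solutions are complex, so the other sign of the nonlinear term is included. The Miura images $u=v^2-v_x$ and $\tilde u=v^2+v_x$ solve the KdV equation $u_t=u_{xxx}-6uu_x$. Its Lax pair is $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, with
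\begin{equation}\label{lax}
U=\begin{pmatrix}0&1\\u+\la&0\end{pmatrix},\qquad
V=\begin{pmatrix}u_x&4\la-2u\\u_{xx}+(4\la-2u)(u+\la)&-u_x\end{pmatrix}.
\end{equation}
The line spanned by $(1,\pi)^{\rm T}$ is invariant under this system exactly when
\begin{equation}\label{ric}
\pi_x+\pi^2=u+\la,\qquad \pi_t=\big((4\la-2u)\pi+u_x\big)_x .
\end{equation}
A solution $\pi$ for $\la=\la_0\in\C$ defines a \emph{Darboux step} $u\to u'$. The new KdV solution, and the matrix which maps the old Lax pair to the new one, are
\begin{equation}\label{dar}
u'=u-2\pi_x=2\pi^2-u-2\la_0,\qquad
\Delta=\begin{pmatrix}-\pi&1\\ \la-\la_0+\pi^2&-\pi\end{pmatrix},\quad \det\Delta=\la_0-\la .
\end{equation}
Three transformations of the mKdV equation appear in~\cite{HST}.

\medskip\noindent{\bf a) B\"acklund transformation:}
This is $w'_x+w_x=a\sinh(w'-w)$ with $a\ne0$, together with its time part. It is equivalent to Eq.(\ref{ric}) for $\pi=-v-\frac a2\ee^{w-w'}$ and $\la=a^2/4$, and acts on $u$ by the corresponding Darboux step.

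\medskip\noindent{\bf b) Change of sign:}
This is $v'=-v$. It acts on $u$ by the Darboux step with $\la_0=0$, $\pi=-v$.

\medskip\noindent{\bf c) Global M\"obius transformation:}
This is the M\"obius transformation of the Schwarzian potential $\varphi$, $\varphi_x=\ee^{2w}$. It replaces $v$ by another solution with the same $u$.

\medskip
A \emph{B\"acklund chain} is a finite sequence of these transformations, and its \emph{length} is the number of steps of types a) and b). Every Darboux step lifts to such a chain of length one. For $\la_0\neq0$ we take $v'=v-(\log(\pi+v))_x$, and for $\la_0=0$ we take $v\to-\pi\to\pi$. So two mKdV solutions are joined by a chain of length $d$ exactly when their Miura images $u$ are joined by $d$ Darboux steps.

\subsection{Symmetric $N$-fold addition formula}

We recall the form which Crum's formula takes for the mKdV equation. Let $w_j$ be transforms of $w$ of type a) with distinct $a_j^2$. Put $y_j=\ee^{w_j-w}$, and let $\sigma_m\in\{0,1\}$ be the parity of $m$. Then
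\begin{equation}\label{add}
\ee^{w_{1\cdots N}-w}=\frac{\det\big(a_j^m\,y_j^{1-\sigma_m}\big)}{\det\big(a_j^m\,y_j^{\sigma_m}\big)},
\qquad 1\le j\le N,\quad 0\le m\le N-1 .
\end{equation}
Indeed, one step sends the eigenfunction $\psi_0=\ee^{-w}$ to $\frac2a(\pa-\pi)\psi_0=\ee^{-w'}$. Hence $\ee^{-w_{1\cdots N}}$ is $\prod_j(2/a_j)$ times ${\rm Wr}(\psi_1,\dots,\psi_N,\psi_0)/{\rm Wr}(\psi_1,\dots,\psi_N)$, where $\psi_{j,x}=\pi_j\psi_j$. In the Wronskians we replace $\pa^m$ by the monic operator $(\pa+v)^{\sigma_m}(\pa^2-u)^{\lfloor m/2\rfloor}$. It kills $\psi_0$ for $m\ge1$ and multiplies $\psi_j$ by $(-a_j/2)^my_j^{-\sigma_m}$, which gives Eq.(\ref{add}). For $N=3$ we have
\[
\ee^{w_{123}-w}=\frac{\sum_{\rm cyc}a_1(a_2^2-a_3^2)\,y_2y_3}{\sum_{\rm cyc}a_1(a_2^2-a_3^2)\,y_1}.
\]
Eq.(\ref{add}) is invariant under all permutations. Thus the mKdV B\"acklund transformation is itself commutative, contrary to the statement in Section 3.1 of~\cite{HST}. Our subject is the converse problem.

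\subsection{Order of solutions and the completeness theorems}

A differential field has characteristic zero and two commuting derivations $\pa,\pa_t$. Its constants are the elements killed by both. We fix a differential field $F$ with constants $\C$, and take solutions in an extension with the same constants. The main example is $F=\C(x,t)$, with solutions meromorphic on a domain in $\C^2$.

The field $F\gen{v_1,\dots,v_n}$ generated by all $\pa^jv_i$ is closed under $\pa_t$. We put
\[
\ord(v_1,\dots,v_n)=\trdeg_F F\gen{v_1,\dots,v_n}.
\]
Thus $\ord v$ is the least order of an algebraic ordinary differential equation in $x$ for $v$ over $F$. We call $v$ \emph{free} if $\ord v=\infty$. A \emph{relation of order at most $r$} is a nonzero polynomial over $F$ which vanishes on $\pa^jv_i$, $0\le j\le r$. Solutions with no relation of any order are \emph{independent}. We use the same words for KdV solutions.

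\begin{theorem}\label{T1}
Let $n\ge2$, $r\ge0$ and $\ell=(n-1)(r+n-2)$. Let $v_1,\dots,v_n$ be mKdV solutions with
\begin{equation}\label{hyp}
\ord v_i>\ell\quad(1\le i\le n),\qquad \ord(v_1,\dots,v_n)>n(r+n-1).
\end{equation}
If they satisfy a relation of order at most $r$, then:
\begin{enumerate}
\item[(i)] two of them are joined by a B\"acklund chain of length at most $\ell+1$;
\item[(ii)] there are free solutions $\hat v_1,\dots,\hat v_n$, in some differential extension of $F$, which satisfy exactly the same relations of order at most $r$.
\end{enumerate}
\end{theorem}

By (ii), it remains to describe the relations among free solutions. For free KdV solutions joined by Darboux steps, let $d_\la(u,u')$ be the number of steps with parameter $\la$ in a shortest sequence. Lemma~\ref{L2} shows that this is well defined. For a finite set $\mathcal U$ of such solutions we put
\begin{equation}\label{chi}
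\chi(\mathcal U)=\sum_{\la\in\C}\ \max_{u,u',u''\in\,\mathcal U}\ \frac{d_\la(u,u')+d_\la(u',u'')+d_\la(u'',u)}2 ,
\end{equation}
where the three solutions need not be distinct.

\begin{theorem}\label{T2}
Divide finitely many free mKdV solutions into classes, two solutions being in the same class when a B\"acklund chain joins them.
\begin{enumerate}
\item[(i)] The differential fields generated by the different classes are algebraically independent over $F$.
\item[(ii)] Let $\mathcal K$ be a class, $v\in\mathcal K$, and let $\mathcal U$ consist of both Miura images of all members of $\mathcal K$. Then $F\gen{\mathcal K}$ has transcendence degree $\chi(\mathcal U)-1$ over $F\gen v$.
\end{enumerate}
\end{theorem}

The proof also gives the relations inside a class. They are the identities which follow from Eq.(\ref{dar}) when the entries of a unimodular fundamental matrix of Eq.(\ref{lax}) are subject to no further condition.

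\section{Local M\"obius transformations and relations of free solutions}

\subsection{Formal eigenfunction and M\"obius transformation}

We put $\la=a^2/4$ with an indeterminate $a$. The first equation of (\ref{ric}) has a unique formal solution
\begin{equation}
p=\frac a2+\sum_{j\ge1}\rho_ja^{-j},\qquad \rho_1=u,\quad \rho_{j+1}=-\pa\rho_j-\sum_{i=1}^{j-1}\rho_i\rho_{j-i}.
\end{equation}
We use two standard facts~\cite{Dickey}. First, $p$ also solves the second equation of (\ref{ric}), so $p_t=q_x$ with $q=(a^2-2u)p+u_x=a^3/2+\sum_{j\ge1}q_ja^{-j}$. Second, for $k\ge1$ the variational derivative of $\rho_{2k+1}$ is nonzero and has order exactly $2k-2$.

\begin{lemma}\label{L1}
Let $K\ni u$ be a differential field with constants $\mathcal C$, and let the $\pa^ju$ be algebraically independent over $\mathcal C$. Then $p$ is transcendental over the compositum of $K$ and $\mathcal C((1/a))$ in $K((1/a))$. Moreover, $\eta_x+\eta^2=u+\la$ has no solution algebraic over $K(\la)$.
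\end{lemma}

\begin{proof}
Otherwise $p$ is algebraic over $K'((1/a))$ for a finitely generated field $K'/\mathcal C$. By Puiseux's theorem all $\rho_j$ are algebraic over $K'$. This is impossible, since $\rho_j=\pm\pa^{j-1}u+$ lower derivatives.

An algebraic solution $\eta$ has a Puiseux expansion in $1/a$, which must start with $\pm a/2$. The difference $\zeta=\eta-p(\pm a)$ satisfies $\zeta_x+(\eta+p(\pm a))\zeta=0$, and the leading term forces $\zeta=0$. But $p(\pm a)$ is transcendental.
\end{proof}

Let $u'$ be another KdV solution, with series $p'$. We say that a matrix $G$, polynomial in $\la$ with $\det G\neq0$, \emph{maps $p$ to $p'$} if $G(1,p)^{\rm T}$ is proportional to $(1,p')^{\rm T}$. The matrix $\Delta$ of a Darboux step has this property.

\begin{lemma}\label{L2}
Let $u$ be free, and suppose that some $G$, with coefficients in a field $K$ as in Lemma~\ref{L1}, maps $p$ to $p'$. Take $G$ with coprime entries. Then $G$ is unique up to a factor independent of $\la$, and can be taken over $F\gen{u,u'}$. The solution $u'$ is reached from $u$ by Darboux steps inside $F\gen{u,u'}$, whose parameters are the roots of $\det G$ with their multiplicities.
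\end{lemma}

\begin{proof}
Uniqueness follows from the transcendence of $p$. The equation $p'(G_{11}+G_{12}p)=G_{21}+G_{22}p$ is a linear system over $F\gen{u,u'}$ for the coefficients of $G$, so we may work in this field.

By Eq.(\ref{ric}) for $p$ and $p'$, the matrix $G^{-1}(G_x+GU-U'G)$ has the eigenvector $(1,p)^{\rm T}$. Since $p$ is transcendental, this matrix is a scalar $\mu$. Thus
\begin{equation}\label{gauge}
G_x=U'G-GU+\mu G,\qquad 2\mu=(\det G)_x/\det G ,
\end{equation}
and likewise for $t$. The entries of $G$ are coprime, so $\mu$ is a polynomial in $\la$, and the second formula shows that it is independent of $\la$. Hence $\det G$ divided by its leading coefficient lies in $\C[\la]$.

At a root $\la_0$, the kernel of $G(\la_0)$ is a line, and by Eq.(\ref{gauge}) it is invariant under the Lax pair. The line through $(0,1)^{\rm T}$ is not invariant. So the kernel is spanned by $(1,\pi)^{\rm T}$, where $\pi$ solves Eq.(\ref{ric}). This is also the kernel of $\Delta(\la_0)$. Therefore $G\Delta^{-1}$ is polynomial with coprime entries, and we repeat the argument from the new solution.

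We end with $\det G$ independent of $\la$. After dividing $G$ by $\sqrt{\det G}$ we have $\mu=0$. If $(\alpha,\beta)$ is the first row of $G$, Eq.(\ref{gauge}) gives the second row $(\alpha_x+\beta(u+\la),\ \alpha+\beta_x)$. Hence
\[
1=\alpha^2+\alpha\beta_x-\beta\alpha_x-\beta^2(u+\la).
\]
For $\beta\ne0$ the right side has degree $\max(2\deg\alpha,2\deg\beta+1)>0$. So $\beta=0$, $G$ is scalar, and the two solutions coincide.
\end{proof}

Any sequence of Darboux steps from $u$ to $u'$ gives a product of matrices $\Delta$ which is a polynomial multiple of $G$. It follows that $d_\la(u,u')$ is the multiplicity of $\la$ as a root of $\det G$.

\subsection{Connection between two dependent solutions}

\begin{proposition}\label{P1}
Two free KdV solutions $u_1,u_2$ which are not independent are joined by Darboux steps inside $F\gen{u_1,u_2}$.
\end{proposition}

The use of linearizations and formal symmetries in the proof comes from the symmetry approach~\cite{MSS}, and the dressing operators from~\cite{Dickey}.

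\begin{proof}
Let $p_1,p_2$ be the series $p$ of the two solutions. Adjoin elements $I^{(i)}_j$ with $\pa I^{(i)}_j=\rho_j[u_i]$ and $\pa_tI^{(i)}_j=q_j[u_i]$, and call the resulting field $L$. Let $F'$ consist of the elements of $L$ which satisfy an algebraic differential equation in $x$ over $F$. This field is closed under $\pa_t$, as one sees by differentiating a minimal equation. It contains $\mathcal T=\ker\pa$ and the constants $\mathcal C$ of $L$, and both $u_i$ are free over it. The field $K=F'\gen{u_1,u_2}$ has finite transcendence degree over $K_1=F'\gen{u_1}$.

Let $\mathcal Q\subset K((\pa^{-1}))$ be the skew field of fractions $B^{-1}A$ of differential operators over $K$.

\medskip\noindent{\bf a) Linearized relation:}
The K\"ahler differentials $\Omega_{K/F'}$ form a module over $K[\pa]$. Neither $du_1$ nor $du_2$ is a torsion element, and the quotient by $K[\pa]du_1$ has finite dimension over $K$. So $du_2=R_0\,du_1$ in $\mathcal Q\otimes\Omega_{K/F'}$, with $0\ne R_0\in\mathcal Q$. We apply $\pa_t$ and use $\pa_tdu_i=(\pa^3-6\pa\circ u_i)du_i$. For $R=\pa^{-1}R_0\pa$ this gives
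\begin{equation}\label{R}
R_t=P_2R-RP_1,\qquad P_i=\pa^3-6u_i\pa .
\end{equation}

\noindent{\bf b) Dressing:}
Let $\ee^X$ be a symbol standing for $\ee^{ax+a^3t}$. The space $L((1/a))\ee^X$ is a free module of rank one over $L((\pa^{-1}))$. Define $S_i=1+O(\pa^{-1})$ through the squared eigenfunction
\[
Y_i=\exp\Big(2\sum_jI^{(i)}_ja^{-j}\Big)\ee^X=S_i\,\ee^X .
\]
We have $Y_{i,x}=2p_iY_i$ and $Y_{i,xxx}=(2u_{i,x}+8p_i(u_i+\la))Y_i$. Hence $Y_{i,t}=P_iY_i$ and $\Lambda_iY_i=a^2Y_i$, where $\Lambda_i=\pa^{-1}(\pa^3-4u_i\pa-2u_{i,x})\in\mathcal Q$. In terms of operators,
\[
S_{i,t}=P_iS_i-S_i\pa^3,\qquad \Lambda_iS_i=S_i\pa^2 .
\]
By Eq.(\ref{R}), $T=S_2^{-1}RS_1=\sum_{j\le m}c_j\pa^j$ satisfies $T_t=[\pa^3,T]$, that is,
\[
3\pa c_j=\pa_tc_{j+2}-3\pa^2c_{j+1}-\pa^3c_{j+2}.
\]
Thus $c_m,c_{m-1}\in\mathcal T$, and every $c_j$ is killed by a power of $\pa$. In particular $c_j\in F'$.

\medskip\noindent{\bf c) Shift of a conserved quantity:}
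Some $I^{(1)}_j$ is transcendental over $K$. If not, the $I^{(1)}_{2k+1}$, $k\ge1$, are algebraically dependent over $K_1$. Ostrowski's theorem~\cite{Kolchin} states that algebraically dependent primitives, in an extension with the same kernel of $\pa$, have a nontrivial linear combination over this kernel which lies in the base field. So a nontrivial $\mathcal T$-linear combination of the $\rho_{2k+1}[u_1]$ belongs to $\pa K_1$. Its variational derivative vanishes, although the variational derivatives of the terms have distinct orders. This is a contradiction.

Complete this $I^{(1)}_j$ to a transcendence basis of $L/K$ chosen among the $I$'s, and let $\delta$ be the partial derivative with respect to it. The commutator $[\delta,\pa]$ vanishes on $K$ and on the basis, hence on $L$. So all $\delta I^{(i)}_k$ lie in $\mathcal T$, and
\[
\delta S_i=S_i\,g_i,\qquad g_i=2\sum_k(\delta I_k^{(i)})\pa^{-k},\qquad g_1\ne0 .
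\]
Applying $\delta$ to $RS_1=S_2T$, with $\delta R=\delta T=0$, gives $Tg_1=g_2T$. Therefore $\Phi=T^{-1}\pa^2T$ commutes with $g_1$.

An operator which commutes with $g=\gamma\pa^k+\cdots\in\mathcal T((\pa^{-1}))$, where $k\neq0$ and $\gamma\ne0$, has coefficients in $\mathcal T$. Indeed, its highest term $c\,\pa^j$ with $c_x\neq0$ would contribute the leading term $k\gamma c_x\pa^{j+k-1}$ to the commutator. It follows that $\Phi_t=[\pa^3,\Phi]=0$, so $\Phi=\phi(\pa)$ with $\phi\in\mathcal C((1/a))$. Since $c_m,c_{m-1}\in\mathcal T$, we have $\phi(a)=a^2+O(1/a)$.

\medskip\noindent{\bf d) Conservation of the spectral parameter:}
For $0\ne A\in K[\pa]$ we have $AY_1=Q_A(p_1)Y_1$, where $Q_A$ is a nonzero polynomial of degree at most two over $K[\la]$. The operator $R^{-1}\Lambda_2R=S_1\phi(\pa)S_1^{-1}$ lies in $\mathcal Q$. Writing it as $B^{-1}A$ and applying it to $Y_1$ gives $Q_A(p_1)=\phi(a)Q_B(p_1)$. By Lemma~\ref{L1}, $Q_A=\phi\,Q_B$, so $\phi\in K(\la)$. As $\phi$ has constant coefficients, $\phi(a)=f(a^2)$ for a rational function $f$ over $\mathcal C$.

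The operator $T\pa^2T^{-1}$ commutes with $g_2\neq0$. The same argument gives $T\pa^2T^{-1}=\tilde f(\pa^2)$ with $\tilde f$ rational. Then $\pa^2=f(\tilde f(\pa^2))$, so $f$ has degree one. The expansion of $\phi$ shows that $f$ is the identity. Thus $T$ commutes with $\pa^2$, and as above $T=c(\pa)$ with constant coefficients. Writing $R=B^{-1}A$, we obtain
\begin{equation}\label{AB}
AY_1=c(a)\,BY_2\neq0 .
\end{equation}

\noindent{\bf e) M\"obius transformation:}
Let $W_i$ be the $K(\la)$-span of $Y_i,\ p_iY_i,\ p_i^2Y_i$. We identify it with the polynomials $Q(z)=\alpha z^2+\beta z+\gamma$. Then $\pa$ acts by
\[
DQ=Q_x+(u_i+\la-z^2)Q_z+2zQ ,
\]
where $Q_x$ is the derivative of the coefficients. The module $W_i$ is irreducible. Indeed, $D$ is compatible with the nondegenerate form $\beta^2-4\alpha\gamma$. So a proper nonzero submodule, or its orthogonal complement, is a line, and $DQ=\mu Q$ for some $Q\neq0$. Such a $Q$ depends on $z$, and each of its roots $\eta$ satisfies $\eta_x+\eta^2=u_i+\la$. Lemma~\ref{L1} excludes this.

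By Eq.(\ref{AB}), the irreducible modules $W_1$ and $c(a)W_2$ intersect nontrivially, so they are equal. Hence $c\,p_2^kY_2=Q_k(p_1)Y_1$ for $k=0,1,2$, with $\deg Q_k\le2$. Therefore $p_2$ is a rational function of $p_1$ over $K(\la)$ whose square has degree at most two. It is not constant, because $p_2$ is transcendental. So it is a M\"obius transformation, and Lemma~\ref{L2} completes the proof.
\end{proof}

\subsection{Local M\"obius group and the number of independent quantities}

\begin{lemma}\label{L3}
Let $L$ be generated over a field $L_0$ by algebraically independent elements $y_i^{(j)}$, $j\ge0$, with $\pa y_i^{(j)}=y_i^{(j+1)}$. Let $L_1$ be generated over $L_0$ by the $y_i^{(0)}$, and assume $\pa L_0\subset L_1$. If $z_1,\dots,z_k\in L$ and all $\pa z_l\in L_1(z_1,\dots,z_k)$, then all $z_l\in L_0$.
\end{lemma}

\begin{proof}
Otherwise let $j$ be maximal such that some $z_l$ depends on some $y_i^{(j)}$. Then $\pa z_l$ depends on $y_i^{(j+1)}$, but no element of $L_1(z_1,\dots,z_k)$ does.
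\end{proof}

\begin{proposition}\label{P2}
Let $\mathcal U=\{u_1,\dots,u_k\}$ be free KdV solutions joined by Darboux steps. Then $F\gen{\mathcal U}$ has transcendence degree $\chi(\mathcal U)$ over $F\gen{u_1}$.
\end{proposition}

The Lie algebra in part a) below is a quotient of the one in~\cite{Igonin}. The fact that three solutions suffice in Eq.(\ref{chi}) parallels Tu's theorem that a finite intersection of maximal orders of $2\times2$ matrices over a local field is an intersection of three~\cite{Tu}.

\begin{proof}
Let $G_i$ be the matrix of Lemma~\ref{L2} from $u_1$ to $u_i$. Let $\la_1,\dots,\la_b$ be the roots of all $\det G_i$, and let $M$ exceed their multiplicities. Put
\[
\mathcal R=\C[\la]\big/\textstyle\prod_l(\la-\la_l)^M,\qquad \mathcal G={\rm SL}_2(\mathcal R).
\]
This is a connected algebraic group over $\C$. In a Picard--Vessiot extension of $F\gen{\mathcal U}$, which has constants $\C$ (see~\cite{vdPS}), the Lax pair of $u_1$ has a fundamental matrix $\Psi$ with values in $\mathcal G$.

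\medskip\noindent{\bf a) $\Psi$ is a generic point of $\mathcal G$ over $F\gen{u_1}$:}
Let $J$ be the ideal of $\Psi$ in $F\gen{u_1}[\mathcal G]$. It is stable under $\pa+Z_0+u_1Z_1$. Here $\pa$ acts on coefficients, and $Z_0,Z_1$ are the right invariant vector fields of $E_{12}+\la E_{21}$ and $E_{21}$.

The ring $\C[\mathcal G]$ is a union of finite dimensional subspaces $W$ stable under these fields. Take the reduced echelon basis of $J\cap(F\gen{u_1}\otimes W)$. By stability, the derivatives of its entries are polynomials in these entries and $u_1$. By Lemma~\ref{L3} the entries lie in $F$. So $J$ is generated by $J_0=J\cap F[\mathcal G]$. As $u_1\notin F$, the ideal $J_0$ is stable under $Z_1$ and $\pa+Z_0$ separately.

The matrices whose vector fields preserve $J_0$ therefore form a Lie algebra which contains $E_{21}$ and is stable under $\theta={\rm ad}(E_{12}+\la E_{21})$. With $H_0=E_{11}-E_{22}$ we have
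\[
\theta E_{21}=H_0,\qquad \theta H_0=-2E_{12}+2\la E_{21},\qquad \theta^2H_0=4\la H_0 .
\]
So this algebra contains all $\la^jH_0$, then all $\la^jE_{21}$, and then all $\la^jE_{12}$. It equals $\mathfrak{sl}_2(\mathcal R)$. Every element of $J_0$ thus vanishes to infinite order at any zero of $J_0$. Since $\mathcal G$ is smooth and connected, $J=0$.

\medskip\noindent{\bf b) Reduction to an orbit:}
Fix $l$, and put $\ep=\la-\la_l$ and $m_i=d_{\la_l}(u_1,u_i)$. At $\ep=0$ the Smith form of $G_i$ is ${\rm diag}(1,\ep^{m_i})$. Its kernel modulo $\ep^{m_i}$ is therefore free of rank one, spanned by a vector $(1,\pi_i(\ep))^{\rm T}$. By Eq.(\ref{gauge}) it is invariant under the Lax pair. So it is the image under $\Psi$ of a constant line. After a constant change of basis, these lines are spanned by $(\xi_i,1)^{\rm T}$ with $\xi_i\in\C[[\ep]]$, defined modulo $\ep^{m_i}$.

The coefficients of the $\pi_i$, for all $i$ and $l$, generate $F\gen{\mathcal U}$ over $F\gen{u_1}$. They belong to this field by Lemma~\ref{L2}. Conversely, the factorization in that lemma recovers $u_i$ from them rationally. Its first step uses $\pi_i(0)$. The kernels for $G_i\Delta^{-1}$ are then spanned by the images of the old vectors under $\Delta$, divided by $\ep$ at the root just used.

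By a), the required transcendence degree is the dimension of the $\mathcal G$-orbit of the collection of constant lines. The algebra $\mathfrak{sl}_2$ acts on the coordinate $\xi$ by quadratic vector fields. Hence the contribution of $\la_l$ is the dimension of the image of
\begin{equation}\label{map}
\C[[\ep]]^3\longrightarrow\bigoplus_i\C[[\ep]]/\ep^{m_i},\qquad
(\alpha,\beta,\gamma)\mapsto(\alpha\xi_i^2+\beta\xi_i+\gamma)_i .
\end{equation}

\noindent{\bf c) Dimension of the orbit:}
Choose the representatives $\xi_i$ so that the order $\nu_{ij}$ of $\xi_i-\xi_j$ is at most $\min(m_i,m_j)$ for $i\neq j$. This is done by choosing the coefficient of $\ep^{m_i}$ in each $\xi_i$ generically. Up to an invertible left factor, $G_i\Psi$ is locally the matrix with rows $(1,-\xi_i)$ and $(0,\ep^{m_i})$. So, up to invertible factors and a scalar, $G_jG_i^{-1}$ has rows $(\ep^{m_i},\xi_i-\xi_j)$ and $(0,\ep^{m_j})$. Removing the common factor of its entries gives
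\[
d_{\la_l}(u_i,u_j)=m_i+m_j-2\nu_{ij}.
\]

The cokernel of the map (\ref{map}) is presented by the rows $(1,\xi_i,\xi_i^2)$ together with ${\rm diag}(\ep^{m_i})$. Its dimension is the least order of a maximal minor. The minors formed from a set $I$ of at most three of these rows are multiples of the Vandermonde determinant, which is one of them. So the image has dimension
\[
\max_{|I|\le3}\Big(\sum_{i\in I}m_i-\sum_{i,j\in I,\ i<j}\nu_{ij}\Big).
\]
For $|I|=3$ the bracket is half the perimeter of the triangle $I$ in the distance $d_{\la_l}$. For smaller $I$ it is half the perimeter of the triangle completed by copies of $u_1$. A degenerate triangle $(i,i,j)$ gives no more than $I=\{i,j\}$. Summing over $l$ gives Eq.(\ref{chi}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Since $v^2=(u+\tilde u)/2$, the field $F\gen{\mathcal K}$ is algebraic over $F\gen{\mathcal U}$. Proposition~\ref{P2} for $\{u,\tilde u\}$ shows that $F\gen v$ has transcendence degree one over $F\gen u$. The same proposition for $\mathcal U$ then gives (ii).

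Choose one solution from each class. If they are not independent, take a minimal dependent subset $v_1,\dots,v_k$, where $k\ge2$. Over $F\gen{v_3,\dots,v_k}$ the solutions $v_1,v_2$ are free and dependent, and so are their Miura images. By Proposition~\ref{P1} they lie in one class, a contradiction.

Thus $v\in\mathcal K$ remains free over the field $F^*$ generated by all the other classes. Formula (ii) gives the same value over $F^*$ as over $F$. Hence a transcendence basis of $F\gen{\mathcal K}$ over $F$ stays algebraically independent over $F^*$, which proves (i).
\end{proof}

For the $2^N$ solutions obtained from a free seed by Eq.(\ref{add}), each of $\la=0$ and $\la=a_j^2/4$ contributes one to $\chi$. This leaves exactly the $N$ quantities $y_j$. For $k$ different transforms with the same $a$, the value $a^2/4$ contributes $\min(k,3)$. This is the cross-ratio formula of the Riccati equation.

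\section{Relations of arbitrary solutions and $N$-soliton solutions}

\subsection{Lifting of a relation}

Let $v_1,\dots,v_n$ be any mKdV solutions. We put
\[
K_s=F(\pa^jv_i:\ j<s),\qquad H(s)=\trdeg_FK_s,\qquad h(s)=H(s+1)-H(s).
\]
Choose $I\subset\{1,\dots,n\}$ so that the $\pa^sv_i$, $i\in I$, form a transcendence basis of $K_{s+1}/K_s$. Differentiating the minimal polynomials of the other $\pa^sv_l$ gives
\begin{equation}\label{tower}
K_{s+2}=K_{s+1}(\pa^{s+1}v_i:i\in I),\qquad K_{s+3}=K_{s+2}(\pa^{s+2}v_i:i\in I).
\end{equation}
In particular $h$ is non-increasing. The next lemma is in the spirit of persistence theorems for Hilbert functions~\cite{Gotzmann}.

\begin{lemma}\label{L4}
Suppose $h(s)=h(s+1)=h(s+2)=m$. Then there are mKdV solutions $\hat v_1,\dots,\hat v_n$, generating a field $\hat K$ over $F$ with constants $\C$, and a differential $F$-subalgebra $\mathcal A\subset\hat K$ containing them, with the following properties.
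\begin{enumerate}
\item[(1)] There is a differential $F$-homomorphism $\omega:\mathcal A\to F\gen{v_1,\dots,v_n}$ with $\omega(\hat v_i)=v_i$. The two families have the same relations of order at most $s+2$.
\item[(2)] The $m$ solutions $\hat v_i$, $i\in I$, are independent, and $\hat K$ has transcendence degree $H(s)-ms$ over the differential field they generate.
\item[(3)] For every sequence of Darboux steps in $\hat K$ starting at $\hat v_i^2-\hat v_{i,x}$, all the functions $\pi$ lie in $\mathcal A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption, both extensions in Eq.(\ref{tower}) are purely transcendental of degree $m$. For $i\in I$ put $y_{ij}=\pa^jv_i$ when $j=s+1,s+2$, and adjoin new indeterminates $y_{ij}$ for $j\ge s+3$. Let
\[
\mathcal A=K_{s+3}[y_{ij}:j\ge s+3],\qquad \hat K={\rm Frac}\,\mathcal A=K_{s+1}(y_{ij}:j\ge s+1).
\]
Define $\hat\pa=\pa$ on $K_{s+1}$ and $\hat\pa y_{ij}=y_{i,j+1}$. Then $\hat\pa=\pa$ on $K_{s+2}$, and $\hat\pa$ preserves $\mathcal A$. Let $\hat v_i$ be $v_i$ regarded as an element of $\hat K$. Let $\omega$ be the identity on $K_{s+3}$, with $\omega(y_{ij})=\pa^jv_i$. Then $\omega\hat\pa=\pa\omega$.

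We now construct the time derivation. Put $\mathcal N_i=\hat\pa^3\hat v_i-6\hat v_i^2\hat\pa\hat v_i$. We want to extend $\pa_t$ from $F$ to a derivation $\hat\pa_t:K_{s+1}\to\hat K$ with $\pa^jv_i\mapsto\hat\pa^j\mathcal N_i$ for $j\le s$. This is possible if, for every relation $P$ of order at most $s$, the element
\[
\Theta=P^t+\sum_{i,j}\frac{\pa P}{\pa(\pa^jv_i)}\,\hat\pa^j\mathcal N_i
\]
vanishes, where $P^t$ is obtained by applying $\pa_t$ to the coefficients. Subtracting $\hat\pa^3(P(\hat v))=0$ from $\Theta$ cancels all derivatives of order $s+3$. So $\Theta\in K_{s+3}$, and therefore
\[
\Theta=\omega(\Theta)=\pa_t(P(v))=0 .
\]

We extend $\hat\pa_t$ to $\hat K$ by $\hat\pa_ty_{ij}=\hat\pa^j\mathcal N_i$. The commutator $[\hat\pa,\hat\pa_t]$ vanishes on $K_s$ and on $\hat\pa^j\hat v_i$ for $i\in I$, $j\ge s$. The field $\hat K$ is algebraic over the field which these generate, so the commutator is zero. Thus the $\hat v_i$ are mKdV solutions. The derivation $\hat\pa_t$ preserves $\mathcal A$, and $\omega\hat\pa_t=\pa_t\omega$, as both facts hold on generators. This proves (1).

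Lemma~\ref{L3} with $L_0=K_{s+1}$ shows that every constant of $\hat K$ lies in $K_{s+1}$. It is fixed by $\omega$, so it lies in $\C$. By Eqs.(\ref{ric}) and (\ref{dar}), the derivatives of the functions $\pi$ in (3) are polynomials in these functions and in $\hat v_i^2-\hat v_{i,x}\in K_{s+2}$. The same lemma puts them in $K_{s+1}\subset\mathcal A$.

Finally, the function $h$ of the subfamily $\hat v_i$, $i\in I$, is non-increasing, at most $m$, and equal to $m$ from $s$ on. So it is always $m$, and this subfamily is independent. A transcendence basis of $K_s$, together with the $\hat\pa^j\hat v_i$ for $i\in I$ and $j\ge s$, is a transcendence basis of $\hat K$. This gives (2).
\end{proof}

\subsection{Proof of the completeness}

\begin{proof}[Proof of Theorem~\ref{T1}]
A relation of order at most $r$ gives $H(r+1)<n(r+1)$, hence $h(r)\le n-1$. Let $s\ge r$ be the first index with $h(s)=h(s+1)=h(s+2)$, and call this value $m$. The numbers $h(r),\dots,h(s-1)$ lie between $m+1$ and $n-1$, and no value occurs more than twice. Therefore
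\begin{equation}\label{kappa}
\kappa=H(s)-ms\le(n-m)r+2\sum_{k=1}^{n-m-1}k=(n-m)(r+n-m-1).
\end{equation}
If $m=0$, then $\ord(v_1,\dots,v_n)=H(s)\le n(r+n-1)$, contrary to Eq.(\ref{hyp}). So $1\le m\le n-1$ and $\kappa\le\ell$.

We apply Lemma~\ref{L4}. Suppose that some $\hat v_l$ has finite order. Then the $\hat v_i$, $i\in I$, stay independent over $F\gen{\hat v_l}$, and (2) gives $\ord\hat v_l\le\kappa$. By (1), $\ord v_l\le\ord\hat v_l\le\ell$, again contrary to Eq.(\ref{hyp}). Hence all $\hat v_i$ are free, which proves (ii).

By (2) and Theorem~\ref{T2}, the $\hat v_i$ fall into exactly $m$ classes, and the sum of $\chi-1$ over the classes is $\kappa$. Since $m<n$, some class contains two of them. Eq.(\ref{chi}), applied to degenerate triangles, shows that their Miura images are joined by at most $\chi\le\kappa+1\le\ell+1$ Darboux steps. These steps lie in $\hat K$ by Lemma~\ref{L2}, and in $\mathcal A$ by (3). The map $\omega$ preserves Eqs.(\ref{ric}) and (\ref{dar}). It therefore gives Darboux steps with the same parameters between the Miura images of the two original solutions. This proves (i).
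\end{proof}

\subsection{$N$-soliton solutions -- The demonstration of the sharpness}

We take $F=\C(x,t)$. For distinct $a_j>0$, the $N$-soliton solution~\cite{Hirota,HST} is
\[
\ee^w=\frac{\tau(E)}{\tau(-E)},\qquad
\tau(E)=\sum_{I\subset\{1,\dots,N\}}\ \prod_{j\in I}E_j\prod_{j,k\in I,\ j<k}\frac{(a_j-a_k)^2}{(a_j+a_k)^2},
\]
with $E_j=\ee^{a_jx+a_j^3t+c_j}$. We need two properties.

\medskip\noindent{\bf a) Order:}
If the vectors $(a_j,a_j^3)$ are linearly independent over $\mathbb Q$, then $\ord v=N$. Indeed, the $E_j$ are then algebraically independent over $F$. Moreover $\pa^kv=2\sum_ja_j^{k+1}E_j+O(E^2)$, so the Jacobian of $v,\dots,\pa^{N-1}v$ at $E=0$ is a nonzero multiple of a Vandermonde determinant.

\medskip\noindent{\bf b) Length of a chain:}
The Miura image is a finite-gap potential with spectral polynomial $\la\prod_j(\la-a_j^2/4)^2$. A Darboux step with parameter $\la_0$ preserves the finite-gap property, and multiplies the spectral polynomial by $(\la-\la_0)^2$, $1$ or $(\la-\la_0)^{-2}$~\cite{EK,GH}. So a chain between two multi-solitons needs at least one step for each wave number which belongs to only one of them.

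\begin{corollary}
Take $M+N$ positive wave numbers whose vectors $(a,a^3)$ are linearly independent over $\mathbb Q$. Let $v_1$ be an $M$-soliton solution with the first $M$ of them, $v_2$ an $N$-soliton solution with the others, and $v_3$ an $(M+N)$-soliton solution with all of them. If $\min(M,N)>2r+3$, then $v_1,v_2,v_3$ satisfy no relation of order at most $r$.
\end{corollary}

\begin{proof}
For $n=3$ we have $\ell=2r+2$. By a), each order exceeds $\ell$, and the joint order is at least $M+N>3(r+2)$. By b), every chain between two of the solutions has length greater than $\ell+1$. Theorem~\ref{T1} applies.
\end{proof}

Thus the number of derivatives in any formula which merges two such multi-solitons grows at least linearly with the smaller soliton number.

We finally test the two thresholds in Eq.(\ref{hyp}). Let $N=2k$, and let $b_1,\dots,b_k>0$ be algebraically independent over $\mathbb Q$. Let $v_i$ be an $N$-soliton solution with wave numbers $(2i-1)b_l$ and $2ib_l$, $1\le l\le k$. By a), each $v_i$ has order $N$. All of them lie in the field generated by $\ee^{b_lx}$ and $\ee^{b_l^3t}$, so their joint order is also $N$. By b), a chain between two of them has length at least $2N$. We fix $n$ and take $r$ large.

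First choose $N$ even with $n(r+1)-2\le N<n(r+1)$. Then $v_1,\dots,v_n$ satisfy a relation of order at most $r$, simply because $n(r+1)>N$. We have $N>\ell$ and $2N>\ell+1$, so conclusion (i) fails. Hence the second threshold cannot be replaced by $n(r+1)-3$.

Next choose $N$ even with $(n-1)(r+1)-2\le N<(n-1)(r+1)$. Replace $v_n$ by a multi-soliton of very large order with new wave numbers. Now $v_1,\dots,v_{n-1}$ satisfy a relation of order at most $r$, the second condition in Eq.(\ref{hyp}) holds, and $2N>\ell+1$. Hence the first threshold cannot be replaced by $(n-1)(r+1)-3$. Both thresholds are therefore optimal up to terms which depend only on $n$.

\section{Summary and discussions}

The construction of~\cite{HST} uses the B\"acklund transformation, the change of sign, and the global M\"obius transformation. We have shown that these three operations account for every algebraic relation among mKdV solutions whose orders satisfy Eq.(\ref{hyp}). The argument follows the scheme
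\[
\begin{array}{c}
\text{relation of low order}\ \longrightarrow\ \text{relation of free solutions}\\[1mm]
\longrightarrow\ \text{M\"obius transformation of }p\ \longrightarrow\ \text{B\"acklund chain}.
\end{array}
\]
The group behind the addition structure is a product of local M\"obius groups, one over $\C[[\la-\la_0]]$ for each spectral value $\la_0$. Different spectral values contribute independently. At one spectral value, the number of independent quantities is half the largest perimeter of a triangle of solutions.

Our results concern algebraic relations among solutions evaluated at the same point $(x,t)$. They do not exclude superposition through the inverse scattering transform, which is not algebraic~\cite{Taflin}. Solutions below the thresholds do have further relations, as Section 4.3 shows, and we have not classified those. We have also not determined the best terms independent of $r$ in Eq.(\ref{hyp}).

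Eq.(\ref{add}) applies equally to the sinh-Gordon equation, which has the same spatial B\"acklund transformation. Its completeness there does not follow from our proof, because Lemma~\ref{L4} uses the evolutionary form of the mKdV equation.

\end{document}
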